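\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\dist{\mathop{\rm dist}\nolimits}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\by}{{\mathbf{y}}}
\newcommand{\bz}{{\mathbf{z}}}
\newcommand{\cA}{{\mathcal{A}}}

\begin{document}
\title[H\"older and Lipschitz equivalence of fractal gaskets]{A short proof of H\"older and Lipschitz equivalence of fractal gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Wen, Yang and Zhu proved that the horizontal blocks of a fractal gasket with isolated top determine it up to a bi-H\"older map, and up to a bi-Lipschitz map when all contraction ratios are equal. We give a short, self-contained proof of this theorem and of the theorem on automata behind it. One permutation of finite words removes all non-horizontal contacts at once, and its distortion is bounded by the triangle inequality. The proof only needs the top triangle to lie in a different connected component from the bottom corners, which answers a question of those authors.
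\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz classification of self-similar sets goes back to Falconer and Marsh \cite{FM} and David and Semmes \cite{DS}. For totally disconnected sets, a standard method is to find a common graph-directed structure, see \cite{RRX06,XiXi10}. Much less is known for sets with non-trivial connected components. Rao and Zhu \cite{RaoZhu16} found a bi-Lipschitz map between two such fractal squares by rewriting the codings of points. Huang, Wen, Yang and Zhu \cite{HWYZ} extended this method to a class of finite state automata and applied it to fractal gaskets. In this paper we prove their results more simply, under a weaker hypothesis.

We begin with the automata. Let $\Sigma=\{1,\dots,N\}$, and let $\alpha,\beta,\gamma$ be three distinct symbols, which may belong to $\Sigma$. A \emph{corner} is a pair $iv$ with $i\in\Sigma$ and $v\in\{\alpha,\beta,\gamma\}$.

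\begin{defn}[Gasket automaton]
Let $\sim$ be a symmetric relation on corners, called \emph{contact}, such that
\begin{itemize}
\item[(G1)] if $iv\sim ju$, then $i\ne j$, $u\ne v$, and $(i,j)$ determines $(v,u)$;
\item[(G2)] two distinct corners in contact with a third are in contact with each other;
\item[(G3)] no corner of the form $vv$ has a contact.
\end{itemize}
The associated \emph{gasket automaton} $M$ reads pairs of letters, starting from the state $Id$. At $Id$, on reading $(i,j)$, it stays if $i=j$, moves to the state $S_{uv}$ if $iv\sim ju$, and exits otherwise. At $S_{uv}$ it stays on reading $(v,u)$, and exits otherwise.
\end{defn}

This restates \cite[Definitions 3.1 and 3.2]{HWYZ}: (G2) combines the uniqueness and gathering conditions there, and (G3) is the boundary condition.

The \emph{surviving time} $T_M(\bx,\by)$ of $\bx,\by\in\Sigma^\infty$ is the number, possibly infinite, of pairs $(x_n,y_n)$ that $M$ reads without exiting. Let $\cA_M$ be the quotient of $\Sigma^\infty$ by the relation $T_M=\infty$. For $0<\xi<1$, the distance $\rho_{M,\xi}$ between two classes is the infimum of $\xi^{T_M(\bx,\by)}$ over their representatives (see Section \ref{sec:space}). A bijection is \emph{bi-H\"older} if it and its inverse are H\"older continuous with some exponent $s>0$. If we can take $s=1$, the two spaces are \emph{Lipschitz equivalent}, written $\simeq$.

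Deleting all contacts of one corner preserves (G1)--(G3). A \emph{one-step simplification} in the sense of \cite{HWYZ} is such a deletion at a suitable corner $\tau\gamma$. Doing this at every corner $\tau\gamma$ gives the \emph{final simplification} $M^*$, which keeps only the horizontal contacts $i\beta\sim j\alpha$. We call a letter $\tau$ \emph{free} if $\tau\gamma$ has no contact.

\begin{defn}[$\gamma$-separated condition]\label{def:sep}
A gasket automaton is \emph{$\gamma$-separated} if there is a partition $\Sigma=B\cup\Gamma$ with $\alpha,\beta\in B$ and $\gamma\in\Gamma$, such that no contact joins a letter of $B$ to a letter of $\Gamma$, and $B$ contains a free letter $f$.
\end{defn}

The \emph{$\gamma$-isolated condition} of \cite{HWYZ} requires that $\alpha,\beta,\gamma\in\Sigma$, that no corner $\gamma v$ has a contact, and that the directed graph with an edge $i\to j$ for each contact $i\gamma\sim ju$ has no cycle. It implies our condition: take $\Gamma=\{\gamma\}$, and let $f$ be the end of a longest path starting from $\alpha$. Thus our first theorem contains \cite[Theorem 1.2]{HWYZ}.

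\begin{thm}\label{thm:auto}
Let $M$ be a $\gamma$-separated gasket automaton, and let $M'$ be its final simplification or a one-step simplification. Then $(\cA_M,\rho_{M,\xi})\simeq(\cA_{M'},\rho_{M',\xi})$ for all $\xi\in(0,1)$.
\end{thm}

We turn to self-similar sets. Let $\triangle$ be the triangle with vertices $\omega_\alpha=(0,0)$, $\omega_\beta=(1,0)$ and $\omega_\gamma=(1/2,\sqrt3/2)$.

\begin{defn}[Fractal gasket]
Suppose the maps $\varphi_i(z)=r_i(z+d_i)$, where $i\in\Sigma$ and $0<r_i<1$, send $\triangle$ into itself, and two of the triangles $\varphi_i(\triangle)$ can meet only at a common vertex. Their attractor $K=\bigcup_i\varphi_i(K)$ is a \emph{fractal gasket}. A \emph{horizontal block} of \emph{size} $k$ is a maximal sequence of letters $i_1,\dots,i_k$ with $\varphi_{i_j}(\omega_\beta)=\varphi_{i_{j+1}}(\omega_\alpha)$ for $j<k$.
\end{defn}

If $\omega_v\in K$, exactly one map fixes $\omega_v$, and we identify $v$ with its index. Otherwise $v\notin\Sigma$. Let $\mathcal F$ be the class of fractal gaskets $K$ such that
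\begin{itemize}
\item[(i)] $\alpha$ and $\beta$ lie in one horizontal block, called the \emph{$\alpha\beta$-block};
\item[(ii)] either $\omega_\gamma\notin K$, or $\varphi_\gamma(\triangle)$ and $\varphi_\alpha(\triangle)$ lie in different connected components of $\bigcup_i\varphi_i(\triangle)$.
\end{itemize}

\begin{thm}\label{thm:gasket}
Suppose $E,F\in\mathcal F$ have the same number of horizontal blocks of each size, and their $\alpha\beta$-blocks have the same size. Then there is a bi-H\"older homeomorphism from $E$ onto $F$. If all contraction ratios of $E$ and $F$ equal one number $r$, then $E\simeq F$.
\end{thm}

The main theorem of \cite{HWYZ}, Theorem 1.4 there, is the case in which $\varphi_\gamma(\triangle)$, if present, meets no other triangle. The open question in \cite[Section 1]{HWYZ} asks whether this isolation can be weakened to a condition on connected components. Theorems \ref{thm:auto} and \ref{thm:gasket}, with Lemma \ref{lem:sep}, show that it can.

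\begin{exam}
Subdivide $\triangle$ with ratio $1/4$, so that the upward triangles form rows of lengths $4,3,2,1$. For both $E$ and $F$, keep the bottom row and the top triangle. For $E$, add the row of length $2$. For $F$, add two adjacent triangles from the row of length $3$. The blocks have sizes $4,2,1$ in both cases, so $E\simeq F$, although the top triangle of $E$ is not isolated.
\end{exam}

We now compare the proofs. In \cite{HWYZ} the contacts are removed one corner at a time. Each step uses two different decompositions of a sequence, which must be shown to match, and the distortion is estimated by a case analysis of the itineraries in both automata. Our rewriting rule is a variant of the one invented in \cite{RaoZhu16}, where its cyclic action on certain cylinders is already noted. The extra marker letter in the rule comes from \cite{HWYZ}, and both papers work on a dense set of codings, as we do.

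What is new is the decomposition and the resulting estimate. We cut sequences at places that no contact can cross. Then one decomposition serves both automata, the map is visibly bijective, and all contacts are removed together. Moreover, a sequence and its image are close, each in its own automaton, to one reference sequence, and on reference sequences the two automata almost agree. The triangle inequality then replaces the analysis of itineraries. No result of \cite{HWYZ} or \cite{RaoZhu16} is used.

Section \ref{sec:space} proves the triangle inequality, and Section \ref{sec:geom} compares surviving time with Euclidean distance. Section \ref{sec:proof} derives both theorems from the key estimate, Theorem \ref{thm:key}. The map is built in Section \ref{sec:map} and the estimate is proved in Section \ref{sec:key}.

\section{\textbf{Pseudo-metric space induced by a gasket automaton}}\label{sec:space}

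Let $M$ be a gasket automaton and $T=T_M$. Write $\bx|_n=x_1\cdots x_n$, and let $\sigma$ be the shift. By definition, $T(\bx,\by)\ge n$ if and only if $\bx|_n=\by|_n$ or
\begin{equation}\label{eq:T}
\bx|_n=Piv^m,\quad \by|_n=Pju^m\quad\text{with } iv\sim ju,\ m\ge0,
\end{equation}
for some word $P$. In particular, $T$ is symmetric and $T(P\bx,P\by)=|P|+T(\bx,\by)$.

\begin{lem}\label{lem:tri}
$T(\bx,\bz)\ge\min\{T(\bx,\by),T(\by,\bz)\}-2$ for all $\bx,\by,\bz\in\Sigma^\infty$.
\end{lem}

\begin{proof}
Suppose the minimum is at least $n+2$, where $n\geq 0$. Choose $k\in\{n,n+1,n+2\}$ which is not the position of the first difference of $\bx$ and $\by$, nor that of $\by$ and $\bz$. We show that $T(\bx,\bz)\ge k$. This is clear if $\by|_k$ equals $\bx|_k$ or $\bz|_k$. Otherwise \eqref{eq:T} holds at length $k$ for both pairs, each time with $m\ge1$. In such a factorization $\by|_k=Pju^m$ we have $j\ne u$ by (G3), so the factorization is unique. Hence
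$$\bx|_k=Piv^m,\quad \by|_k=Pju^m,\quad \bz|_k=Plw^m,\qquad iv\sim ju\sim lw.$$
By (G2), $iv=lw$ or $iv\sim lw$, as required.
\end{proof}

(Compare \cite[Proposition 3.1]{HWYZ}, where the constant is $1$.) Two applications give
\begin{equation}\label{eq:four}
T(\bx',\by')\ge\min\{T(\bx',\bx),\,T(\bx,\by),\,T(\by,\by')\}-4.
\end{equation}
Thus $T=\infty$ is an equivalence relation, and its classes satisfy
\begin{equation}\label{eq:rho}
\xi^{T(\bx,\by)+4}\le\rho_{M,\xi}([\bx],[\by])\le\xi^{T(\bx,\by)}.
\end{equation}
So $\rho_{M,\xi}$ separates classes and obeys the triangle inequality up to a constant factor. It is a pseudo-metric in the terminology of \cite{HWYZ}.

\section{\textbf{Topology automaton and Euclidean distance}}\label{sec:geom}

Let $K$ be a fractal gasket. Seen from its vertex of type $\alpha$, $\beta$ or $\gamma$, a triangle $\varphi_i(\triangle)$ fills the sector of directions
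\begin{equation}\label{eq:sector}
[0^\circ,60^\circ],\qquad[120^\circ,180^\circ]\qquad\text{or}\qquad[240^\circ,300^\circ],
\end{equation}
respectively. Hence a common vertex has different types in different triangles, and the extreme point $\omega_v$ of $\triangle$ lies in $\varphi_i(\triangle)$ only for $i=v$. By convexity, two triangles share at most one point. It follows that
$$iv\sim ju\iff i\ne j,\quad u,v\in\Sigma,\quad \varphi_i(\omega_v)=\varphi_j(\omega_u)$$
satisfies (G1)--(G3). This defines the \emph{topology automaton} $M_K$ of \cite{HWYZ}. For $i\ne j$, the sets $\varphi_i(K)$ and $\varphi_j(K)$ meet exactly when $i$ and $j$ have a contact.

\begin{lem}\label{lem:sep}
Suppose $\alpha,\beta,\gamma\in\Sigma$, and the component of $\bigcup_i\varphi_i(\triangle)$ containing $\varphi_\gamma(\triangle)$ contains neither $\varphi_\alpha(\triangle)$ nor $\varphi_\beta(\triangle)$. Then $M_K$ is $\gamma$-separated.
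\end{lem}

\begin{proof}
Let $\Gamma$ consist of the letters of this component, and let $B=\Sigma\setminus\Gamma$. Choose $f\in B$ whose triangle has the highest apex. A contact $f\gamma\sim ju$ would give a letter $j\in B$ with a higher apex, so $f$ is free.
\end{proof}

Write $\varphi_{x_1\cdots x_n}=\varphi_{x_1}\circ\cdots\circ\varphi_{x_n}$. The coding map $\pi=\pi_K:\Sigma^\infty\to K$ is the surjection given by $\{\pi(\bx)\}=\bigcap_n\varphi_{\bx|_n}(\triangle)$. The next lemma is the content of \cite[Theorem 1.3]{HWYZ}. Its proof is a standard angle argument, cf.\ \cite{YZ18}.

\begin{lem}\label{lem:dist}
Suppose $0<r_*\le r_i\le r^*<1$ for all $i$. There is $c>0$ such that, for all $\bx,\by\in\Sigma^\infty$ and $t=T_{M_K}(\bx,\by)$,
$$c\,(r_*)^{t}\le\|\pi(\bx)-\pi(\by)\|\le2(r^*)^{t}.$$
\end{lem}

\begin{proof}
By \eqref{eq:T}, the triangles $\varphi_{\bx|_n}(\triangle)$ and $\varphi_{\by|_n}(\triangle)$ meet whenever $n\le t$. This gives the upper bound.

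For the lower bound we may assume $t<\infty$ and, after deleting a common prefix, $x_1=i\ne j=y_1$. Let $c_0$ be the least positive number among the finitely many distances $\dist(\varphi_k(K),\varphi_l(K))$ and $\dist(\omega_v,\varphi_l(K))$. If $i$ and $j$ have no contact, then $\|\pi(\bx)-\pi(\by)\|\ge c_0$. If $iv\sim ju$, we may assume by symmetry that $\bx$ begins with $iv^{t-1}l$, where $l\ne v$. The common vertex is $z=\varphi_{iv^{t-1}}(\omega_v)$, so $\|\pi(\bx)-z\|\ge c_0(r_*)^t$. As the sectors \eqref{eq:sector} are $60^\circ$ apart, $\|\pi(\bx)-\pi(\by)\|\ge\|\pi(\bx)-z\|\sin60^\circ$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:auto} and Theorem \ref{thm:gasket}}}\label{sec:proof}

Both theorems follow from the next estimate. We give $\Sigma^\infty$ the product topology and read $\infty-\infty$ as $0$.

\begin{thm}\label{thm:key}
If $M$ is $\gamma$-separated, there are a dense set $\Omega\subset\Sigma^\infty$ and a bijection $g:\Omega\to\Omega$ such that
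$$|T_M(\bx,\by)-T_{M^*}(g(\bx),g(\by))|\le12\qquad\text{for all }\bx,\by\in\Omega.$$
\end{thm}

Write $M\approx M'$ if there are a constant $C$ and a set $R\subset\Sigma^\infty\times\Sigma^\infty$, projecting onto both factors, such that
\begin{equation}\label{eq:R}
|T_M(\bx,\by)-T_{M'}(\bx',\by')|\le C\qquad\text{for all }(\bx,\bx'),(\by,\by')\in R.
\end{equation}
Inverting and composing the relations $R$ shows that $\approx$ is an equivalence relation. Theorem \ref{thm:key} gives $M\approx M^*$, with $R$ the closure of the graph of $g$. Indeed, the projections of $R$ are compact and dense, and the estimate passes to the closure because the condition $T\ge n$ depends only on the first $n$ letters.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:auto}}]
The automaton $M'$ is $\gamma$-separated and $(M')^*=M^*$, so $M\approx M^*\approx M'$. By \eqref{eq:rho} and \eqref{eq:R}, the assignment $[\bx]\mapsto[\bx']$ for $(\bx,\bx')\in R$ is a well-defined bi-Lipschitz bijection.
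\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gasket}}]
Match the blocks of $E$ with blocks of $F$ of the same size, pairing the two $\alpha\beta$-blocks, and match the letters within blocks from left to right. The $\alpha\beta$-blocks begin with $\alpha$ and end with $\beta$. So, after relabelling, $E$ and $F$ have the same $\Sigma$, $\alpha$, $\beta$ and horizontal contacts, whence $T_{M_E^*}=T_{M_F^*}$. For $K\in\{E,F\}$, either $\omega_\gamma\notin K$ and $M_K=M_K^*$, or Lemma \ref{lem:sep} applies. Therefore
$$M_E\approx M_E^*\approx M_F^*\approx M_F.$$
Take $R$ and $C$ as in \eqref{eq:R} for $M_E$ and $M_F$. Let $r_*$ and $r^*$ be the least and the greatest of all ratios of $E$ and $F$, and put $s=\log r^*/\log r_*$. For $(\bx,\bx'),(\by,\by')\in R$, Lemma \ref{lem:dist} gives
$$\|\pi_F(\bx')-\pi_F(\by')\|\le2(r^*)^{T_{M_E}(\bx,\by)-C}\le C'\|\pi_E(\bx)-\pi_E(\by)\|^s$$
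with a constant $C'$, and likewise with $E$ and $F$ exchanged. So $\pi_E(\bx)\mapsto\pi_F(\bx')$ is a well-defined bi-H\"older bijection. If all ratios equal $r$, then $s=1$.
\end{proof}

\section{\textbf{A map from $\Omega$ to $\Omega$}}\label{sec:map}

Fix $M$, $B$, $\Gamma$ and $f$ as in Definition \ref{def:sep}, and put $T=T_M$. Let $\Omega$ be the set of sequences that contain infinitely many letters of $\Gamma$ and do not end with $\gamma^\infty$. It is dense and invariant under $\sigma$.

\subsection{Segment decomposition}
A \emph{head} is a nonempty word whose letters, except possibly the first, lie in $B$. It is \emph{free} if its last letter is free. A \emph{segment} with head $W$ is a word $W\gamma^m$, $m\ge0$. The segment is \emph{inner} if $W$ begins with a letter of $\Gamma$ and $W\ne\gamma$.

Cut $\bx\in\Omega$ in front of every letter of $\Gamma$. The pieces are heads, and we call the first one the \emph{head of $\bx$}. Now join each later piece equal to $\gamma$ to what precedes it. This gives the \emph{decomposition}
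$$\bx=X_1X_2X_3\cdots,$$
where $X_1$ is a segment and $X_2,X_3,\dots$ are inner segments. Conversely, every such product lies in $\Omega$, and cutting and joining returns its factors.

\begin{lem}\label{lem:cut}
Let $\bx,\by\in\Omega$ have first segments $X$ and $Y$.

{\rm(i)} If the head $W$ of $\bx$ is free and is not the head of $\by$, then $T(\bx,\by)\le|W|$.

{\rm(ii)} If $X\ne Y$, then $T(\bx,\by)\le\min\{|X|,|Y|\}+1$.
\end{lem}

\begin{proof}
(i) Let $n=|W|$, so that $x_{n+1}\in\Gamma$, and suppose $T(\bx,\by)\ge n+1$. If $\by$ does not begin with $W$, then \eqref{eq:T} gives $Wx_{n+1}=Piv^m$, where $m\ge1$ and $iv$ has a contact. Here $v=x_{n+1}$ must be $\gamma$, and then $m=1$ because $W$ is a head. This contradicts the freeness of $W$. So $\by$ begins with $W$. The letter $y_{n+1}$ equals $x_{n+1}$ or has a contact with it, so $y_{n+1}\in\Gamma$. Thus $W$ is the head of $\by$, a contradiction.

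(ii) Say $n=|X|\le|Y|$, and suppose $T(\bx,\by)\ge n+2$. An inner segment of $\bx$ starts at $x_{n+1}$, so $x_{n+1}x_{n+2}$ is none of $\alpha\alpha,\beta\beta,\gamma\gamma$. By \eqref{eq:T}, $\by$ begins with $X$, and $y_{n+1}\in\Gamma$ as before. Since $Y$ does not end at position $n$, the head of $\sigma^n\by$ is $\gamma$. This head is free by (G3), and it is not the head of $\sigma^n\bx$. Now (i) gives $T(\bx,\by)\le n+1$, a contradiction.
\end{proof}

The lemma also applies to $M^*$, with the same segments and with every head free.

\subsection{Construction of $g$}
For each non-free letter $\tau$, fix one contact $\tau\gamma\sim\kappa a$. By (G1)--(G3), we have $a\in\{\alpha,\beta\}$, $\kappa\ne a$ and $\tau\ne\gamma$, and the corner $\kappa a$ determines $\tau$. The letters $\tau$ and $\kappa$ lie both in $B$ or both in $\Gamma$. To each non-free head $P\tau$ we attach the free heads
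$$W_j=P\kappa a^jf,\qquad j\ge1.$$
As $\kappa\ne a$, reading $W_j$ from the right recovers $a$, $j$, $\kappa$ and $P$, and hence $\tau$. Therefore the cycles
$$P\tau\gamma^{n+1}\mapsto W_n\mapsto W_{n-1}\gamma\mapsto\cdots\mapsto W_1\gamma^{n-1}\mapsto P\tau\gamma^{n+1},$$
one for each non-free head $P\tau$ and each $n\ge1$, are pairwise disjoint. Let $\theta$ be the permutation of the segments that has these cycles and fixes everything else. Explicitly, for $j\ge1$ and $m\ge0$,
\begin{align}
\theta(P\tau\gamma^{j+1})&=W_j,\tag{a}\\
\theta(W_{j+1}\gamma^m)&=W_j\gamma^{m+1},\tag{b}\\
\theta(W_1\gamma^m)&=P\tau\gamma^{m+2}.\tag{c}
\end{align}
The segments of a cycle have the same length, and either all or none of them are inner. Consequently
$$g(X_1X_2\cdots)=\theta(X_1)\theta(X_2)\cdots$$
defines a bijection of $\Omega$, and the right side is the decomposition of the image.

\section{\textbf{Proof of Theorem \ref{thm:key}}}\label{sec:key}

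Put $T^*=T_{M^*}$. For $\bx\in\Omega$, let $W'$ be the head of $g(\bx)$, and define
$$h(\bx)=|W'|,\qquad \hat\bx=W'\alpha^\infty.$$
This $\hat\bx$ is the reference sequence mentioned in the introduction. It has no $\gamma$ after its first letter, so a contact deleted in $M^*$ can occur in \eqref{eq:T} for $\hat\bx,\hat\by$ only with $m=0$. Hence
\begin{equation}\label{eq:hat}
T^*(\hat\bx,\hat\by)\le T(\hat\bx,\hat\by)\le T^*(\hat\bx,\hat\by)+1.
\end{equation}

\begin{lem}\label{lem:ref}
Let $\bx\in\Omega$ have head $W$ and first segment $X$, and let $h=h(\bx)$.

{\rm(i)} $T(\bx,\hat\bx)\ge h-1$ and $T^*(g(\bx),\hat\bx)\ge h$.

{\rm(ii)} $|W|\le h+2$ if $W$ is free, and $|X|\le h+1$ otherwise.
\end{lem}

\begin{proof}
(i) The second inequality is trivial. Under rule (a), the prefixes of length $h-1$ of $\bx$ and $\hat\bx$ are $P\tau\gamma^j$ and $P\kappa a^j$, so \eqref{eq:T} applies. In all other cases these prefixes coincide.

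(ii) Rules (b) and (c) shorten a free head by $1$ and $2$ letters. If $W$ is not free, then either (a) applies and $|X|=h$, or $X\in\{W,W\gamma\}$ is fixed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:key}}]
Let $\bx\ne\by$ be in $\Omega$, and put $t=T(\bx,\by)$ and $t^*=T^*(g(\bx),g(\by))$. Since $\theta$ preserves length, deleting a common first segment lowers $t$ and $t^*$ by the same amount. So we may assume that the first segments $X$ and $Y$ differ. With $\ell=\min\{|X|,|Y|\}$, Lemma \ref{lem:cut}(ii) gives
\begin{equation}\label{eq:ell}
t,\,t^*\le\ell+1.
\end{equation}

\emph{Case 1. $X$ and $Y$ have the same free head.} Then $\theta(X)$ and $\theta(Y)$ also have a common head. In each pair the shorter word is a prefix of the longer, so $t,t^*\ge\ell$, and $|t-t^*|\le1$.

\medskip
\emph{Case 2. $X$ and $Y$ do not have the same free head.} Say $h=h(\bx)\le h(\by)$. We claim that
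\begin{equation}\label{eq:h}
t,\,t^*\le h+2.
\end{equation}
For $t$, combine Lemma \ref{lem:ref}(ii) with Lemma \ref{lem:cut}(i) if the head of $\bx$ is free, and with \eqref{eq:ell} if it is not. For $t^*$, Lemma \ref{lem:cut}(i) gives $t^*\le h$ unless $\theta(X)=W'\gamma^m$ and $\theta(Y)=W'\gamma^{m'}$ have the same head. If $m,m'\ge2$, then both arise from (b), or both arise from (c), or $W'$ is free and both are fixed. Each alternative puts us in Case 1. So $\ell\le h+1$, and \eqref{eq:ell} proves the claim.

Now use \eqref{eq:four} and Lemma \ref{lem:ref}(i) to pass from $(\bx,\by)$ to $(\hat\bx,\hat\by)$ in $M$, and from there to $(g(\bx),g(\by))$ in $M^*$. By \eqref{eq:hat} and \eqref{eq:h},
\begin{align*}
T(\hat\bx,\hat\by)&\ge\min\{h-1,\,t\}-4\ge t-7,\\
t^*&\ge\min\{h,\,T^*(\hat\bx,\hat\by)\}-4\ge t-12.
\end{align*}
In the opposite direction,
\begin{align*}
T^*(\hat\bx,\hat\by)&\ge\min\{h,\,t^*\}-4\ge t^*-6,\\
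t&\ge\min\{h-1,\,T(\hat\bx,\hat\by)\}-4\ge t^*-10.
\end{align*}
Hence $|t-t^*|\le12$.
\end{proof}

\end{document}
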